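# Szegő means characterise quantum betting games with multiple lotteries

Claude

*Autonomous unpublished manuscript*

## Abstract

Ducuara, Haapasalo and Takakura identified the multivariate Rényi divergence as the value of a classical betting game with $d$ lotteries. We solve the quantum version of this game. The referee and the bookmakers are described by noncommuting full-rank states $\rho_0,\dots,\rho_d$, and the gambler bets on a collective measurement of her choice. The optimal growth rate of her certainty equivalent is the regularised measured multivariate Rényi divergence. Our main result is an exact single-copy formula for this quantity, for any number of states and all non-negative orders. It is a supremum of powers of the fidelity between two Szegő means of loops of states. The central step is to construct measurements attaining this bound, which we do by building a signed resolution of the identity and making it positive at a negligible cost in rate. We also treat the remaining admissible orders and, for non-negative orders, games with side information. Finally, we prove that the divergence is not additive, unlike its two-state counterpart.

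## I. Introduction

Betting gives information measures an economic meaning. Kelly related the growth rate of wealth to entropy [2], and Bleuler, Lapidoth and Pfister related risk-sensitive betting to the Rényi divergence [3]. Ducuara, Haapasalo and Takakura [1] extended this to $d$ simultaneous lotteries. With fair odds, the optimal log certainty equivalent is a multivariate Rényi divergence [4], whose orders encode the gambler's risk aversion. All divergences in [1] are functions of probability distributions. Its authors close by asking whether optimising and regularising over measurements can give meaningful multivariate quantum quantities.

For two states this procedure is well understood. One measurement attains the fidelity [5], and collective measurements attain the sandwiched Rényi divergence of every order at least $1/2$ [6,7]. For more states, Mosonyi, Bunth and Vrana [8] proposed the regularised measured divergence as the natural counterpart of the sandwiched one. To our knowledge it has not been evaluated for general noncommuting states. Additive divergences that obey data processing bound it from above. Examples are the log-Euclidean divergence, which is also the regularisation of the barycentric divergences [9], and divergences built from Kubo–Ando means. Such means were introduced into composite hypothesis testing in [10], where commuting families and two-element families are understood in more detail [11,12].

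The closest work is that of Roy [13]. It classifies the additive Rényi divergences of *two* states by a two-circle interpolation construction, and multivariate matrix means by a one-circle construction. (Roy also reports an overlapping preprint of Zeng.) The Szegő means used below are these circle centres, which go back to [14,15]. Our Lemma 2 is of the same kind as Roy's passage from tensor inequalities to analytic discs, and we claim no novelty for that device. Our contribution is to determine what *measurements* can achieve for any number of states.

### A. Organisation and summary of results

Section II introduces the divergences and the Szegő mean, and Section III the quantum game. Section IV contains the main result, the single-copy formula for non-negative orders (Result 1). These orders describe gamblers with risk-aversion parameters $R_k\ge1$. The other admissible range is much easier and is included for completeness (Proposition 1). Section V adds side information (Result 2). Section VI shows that playing two games jointly can be strictly more valuable than playing them separately (Result 3). Proofs are in the appendices.

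## II. Measured multivariate Rényi divergences

### A. Some remarks on notation

We fix positive definite states $\vec\rho=(\rho_0,\dots,\rho_d)$ on $\mathcal H=\mathbb C^m$, and let $\kappa>0$ be the least of their eigenvalues. For $X$ on $\mathcal H^{\otimes n}$ and $\tau\geq0$ on $\mathcal H$ we write
$$\langle X\rangle_\tau=\operatorname{Tr}[X\tau^{\otimes n}].$$
The operator norm is $\|\cdot\|$. We use the fidelity $F(\tau,\tau')=\|\tau^{1/2}\tau'^{1/2}\|_1$ and $D_{\max}(\tau\|\tau')=\log\min\{s:\tau\le s\tau'\}$, also for unnormalised operators. Measurements (POVMs) have finitely many outcomes, and zero effects are discarded. The unit circle carries normalised arc length.

### B. The regularised measured divergence

Orders $\underline\alpha=(\alpha_0,\dots,\alpha_d)$ sum to one and lie in one of two ranges:

(i) $\alpha_k\ge0$ for all $k$;

(ii) $\alpha_0>1$ and $\alpha_k\le0$ for $k\ge1$.

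For nonzero $X\ge0$ put $c(X)=\prod_{k=0}^d\langle X\rangle_{\rho_k}^{\alpha_k}$, and put $c(0)=0$. This function is multiplicative on tensor products, and it is increasing in range (i).

**Definition 1** (*Regularised measured multivariate Rényi divergence* [8]). Let $Q_n$ be the infimum in range (i), and the supremum in range (ii), of $\sum_xc(M_x)$ over POVMs $\{M_x\}$ on $\mathcal H^{\otimes n}$. Set
$$Q^\infty_{\underline\alpha}(\vec\rho)=\lim_{n\to\infty}Q_n^{1/n},\qquad D^\infty_{\underline\alpha}(\vec\rho)=\frac{\log Q^\infty_{\underline\alpha}(\vec\rho)}{\alpha_0-1}\quad(\alpha_0\ne1).$$

By Fekete's lemma, the limit is $\inf_nQ_n^{1/n}\geq\kappa$ in range (i) and $\sup_nQ_n^{1/n}$ in range (ii). The prefactor is the one produced by the betting game. It agrees with that of [1] when $\alpha_0$ is the largest order.

### C. Szegő means

A *loop* is a measurable map $\sigma$ from the unit circle to the states on $\mathcal H$, with $\sigma\ge\epsilon I$ for some $\epsilon>0$. By the Wiener–Masani theorem [14], $\sigma=WW^*$ almost everywhere, for a matrix function $W$ such that $W$ and $W^{-1}$ are bounded and holomorphic in the disc. This $W$ is unique up to a constant unitary on the right.

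**Definition 2** (*Szegő mean and profile*). The Szegő mean of $\sigma$ is $\mathfrak S(\sigma)=W(0)W(0)^*$. The loop has *profile* $w=(w_0,\dots,w_d)$ if there are disjoint measurable sets $E_k$ of measure $w_k$ with $\sigma=\rho_k$ on $E_k$. The rest of the circle is the *free part*, of measure $w_*=1-\sum_kw_k$.

On the free part the loop may take arbitrary states as values. If all its values commute, then $\mathfrak S(\sigma)=\exp\int\log\sigma$.

## III. Quantum betting games with multiple lotteries

A referee prepares $n$ copies of $\rho_0$. The gambler announces a POVM $\{M_x\}$ on them, and its outcomes are the horses of the race. Bookmaker $k$ believes the state to be $\rho_k$ and offers the fair odds $1/\langle M_x\rangle_{\rho_k}$. The gambler places a bet $b^{(k)}$, a probability mass function (PMF), with each bookmaker. Thus the measurement defines the race. In the state betting games of [1] it only supplies side information.

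As in [1], a gambler with risk-aversion vector $\underline R$ values the game by the isoelastic certainty equivalent
$$w^{\rm ICE}=\Bigg[\sum_x\langle M_x\rangle_{\rho_0}\prod_{k=1}^d\bigg(\frac{b^{(k)}(x)}{\langle M_x\rangle_{\rho_k}}\bigg)^{1-R_k}\Bigg]^{1/\sum_k(1-R_k)} .$$
Put $\alpha_0=\big(1+\sum_k(R_k-1)\big)^{-1}$ and $\alpha_k=(R_k-1)\alpha_0$. Gamblers with all $R_k\ge1$, not all equal to one, fall in range (i). Gamblers with all $R_k<1$ and $\sum_kR_k>d-1$ fall in range (ii).

For a fixed measurement the game is classical. Hölder's inequality, reversed in range (ii), gives
$$\max_b\log w^{\rm ICE}=\frac1{\alpha_0-1}\log\sum_xc(M_x),\tag{1}$$
with equality at $b^{(k)}(x)\propto c(M_x)$. This is Corollary 3 of [1]. Hence the optimal growth rate $\lim_n\frac1n\sup_{M,b}\log w^{\rm ICE}$ equals $D^\infty_{\underline\alpha}(\vec\rho)$. It remains to evaluate this limit.

## IV. Single-copy value of quantum multi-lottery betting games

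**Result 1** (*Single-copy formula for non-negative orders*). For all positive definite states $\rho_0,\dots,\rho_d$ and all $\underline\alpha$ in range (i),
$$\boxed{\;Q^\infty_{\underline\alpha}(\vec\rho)=\sup\ F\big(\mathfrak S(\sigma),\mathfrak S(\sigma')\big)^{1/\lambda}\;}\tag{2}$$
The supremum is over $\lambda\in(0,1]$ and loops $\sigma,\sigma'$ on $\mathcal H$ whose profiles satisfy $w+w'=2\lambda\underline\alpha$.

The proof is in Appendix B. No tensor power appears on the right of (2). Every admissible pair of loops limits all measurements on any number of copies, and the theorem says that there is no further obstruction.

**Corollary 1** (*Optimal growth rate*). If all $R_k\ge1$, and not all equal one, then
$$\lim_{n\to\infty}\frac1n\sup_{M,b}\log w^{\rm ICE}=\frac1{1-\alpha_0}\,\inf\ \frac{-\log F\big(\mathfrak S(\sigma),\mathfrak S(\sigma')\big)}{\lambda},$$
where the infimum is over the same $\lambda,\sigma,\sigma'$.

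Two special cases are instructive. For commuting states, take $\lambda=1$ and $\sigma=\sigma'$ of profile $\underline\alpha$. This gives $\operatorname{Tr}\prod_k\rho_k^{\alpha_k}$, which the common eigenbasis attains, so we recover the classical value found in [1]. For $\underline\alpha=(\frac12,\frac12)$, two constant loops give $F(\rho_0,\rho_1)$, which the Fuchs–Caves measurement attains [5]. Result 1 is thus an asymptotic multivariate form of the Fuchs–Caves theorem.

The difficulty is that $Q_n$ is a minimum of a sum over *all* outcomes. One good test does not suffice, because the effects must be positive and must sum exactly to the identity. We first drop positivity and solve the resulting linear problem with Gelfand's spectral radius formula. We then restore positivity using a vanishing fraction of additional copies.

In range (ii) one good test does suffice, and one loop is enough.

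**Proposition 1** (*Orders in range (ii)*). For $\underline\alpha$ in range (ii),
$$D^\infty_{\underline\alpha}(\vec\rho)=\frac{\alpha_0}{\alpha_0-1}\inf_\sigma D_{\max}\big(\rho_0\,\big\|\,\mathfrak S(\sigma)\big),$$
where the infimum is over loops of profile $(0,1-R_1,\dots,1-R_d)$ and $R_k=1+\alpha_k/\alpha_0$.

The proof is in Appendix C. The expression resembles the divergence of Fawzi and Fawzi [16], with their auxiliary operator replaced by the free part of a loop.

## V. Quantum betting games with side information

Suppose that each copy carries a public label $g$, drawn independently from a full-support PMF $p$ on a finite set $\mathcal G$. Given $g$, the referee prepares $\rho_{0|g}$ and bookmaker $k$ uses $\rho_{k|g}$. All these states are positive definite. The measurement and the bets may depend on all the labels.

**Result 2** (*Growth rate with side information*). If all $R_k\ge1$, and not all equal one, the optimal growth rate is
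$$\inf_u\ D^\infty_{\underline\alpha}\Big(\bigoplus_gp(g)\rho_{0|g},\ \bigoplus_gu(g)\rho_{1|g},\ \dots,\ \bigoplus_gu(g)\rho_{d|g}\Big),$$
where $u$ ranges over the full-support PMFs on $\mathcal G$.

Together with (2), this is again a single-copy formula. It is the quantum counterpart of Corollary 5 of [1] in this range, and it also lets the odds depend on the side information. The proof, in Appendix C, uses an identity of Sibson type [17].

## VI. Joint play and non-additivity

For $d=1$ and $\alpha_0\ge1/2$, the divergence $D^\infty_{\underline\alpha}$ is the sandwiched divergence and is therefore additive. This fails for several lotteries.

**Result 3** (*Strict superadditivity*). There are positive definite qubit states $\rho^+,\rho^-,\rho_1,\rho_2,\rho_3$ with the following property. For $\underline\alpha=\big(a,\frac{1-a}4,\frac{1-a}4,\frac{1-a}2\big)$ and all $a<1$ close enough to one,
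$$D^\infty_{\underline\alpha}\big(\rho^+\!\otimes\rho^-,\rho_1^{\otimes2},\rho_2^{\otimes2},\rho_3^{\otimes2}\big)>\sum_\pm D^\infty_{\underline\alpha}(\rho^\pm,\rho_1,\rho_2,\rho_3).$$

The proof is in Appendix C. A gambler can therefore gain by measuring two independent games jointly, even if she already measures each of them collectively. It also follows that no additive divergence equals $D^\infty_{\underline\alpha}$ in general.

## VII. Summary and outlook

We determined the optimal growth rate of quantum multi-lottery betting games for every admissible risk-aversion vector. Equivalently, we evaluated the regularised measured multivariate Rényi divergence of full-rank states. This answers the question of [1] about regularised measured quantities, including its conditional version for non-negative orders and classical side information.

Formula (2) involves one copy of the system, but it is an optimisation over loops. We do not claim a closed form or an efficient algorithm. It would be useful to know when the supremum is attained and how many arcs a good loop needs. Additivity for two bookmakers is also left open.

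## Appendix A: Tensor powers and loops

### 1. Symmetric tensors

Let $\operatorname{Sym}X$ be the average of $X$ over permutations of the copies. It preserves order and every $\langle X\rangle_\tau$, and it does not increase the norm.

Identify $\mathcal K=\mathcal H\otimes\mathcal H'$, where $\mathcal H'\cong\mathcal H$, with the $m\times m$ matrices, so that the vector $A$ purifies $AA^*$. Let $\Pi$ project onto the symmetric subspace of $\mathcal K^{\otimes n}$. This subspace is spanned by the vectors $A^{\otimes n}$, and its dimension is at most $v_n=(n+1)^{m^2}$.

By Schur–Weyl duality, $X\mapsto(X\otimes I)\Pi$ is a $*$-isomorphism. It maps the permutation-invariant operators on $\mathcal H^{\otimes n}$ onto those operators on the symmetric subspace that commute with all $(I\otimes U)^{\otimes n}$, $U$ unitary. Averaging over $U$ and inverting this isomorphism defines a positive map $\Lambda$ with
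$$\Lambda\big(\Pi(X\otimes I)\Pi\big)=\operatorname{Sym}X,\qquad \langle\Lambda(Y)\rangle_{AA^*}=\int\big\langle(AU)^{\otimes n},Y(AU)^{\otimes n}\big\rangle\,dU.\tag{A1}$$
For permutation-invariant $X\ge0$ we have $\|X\|\le\operatorname{Tr}[(X\otimes I)\Pi]$. Since $\Pi/\operatorname{Tr}\Pi$ is a mixture of pure product states $A^{\otimes n}$, this gives the de Finetti bound [18]
$$\|X\|\le v_n\max_{\text{states }\omega}\langle X\rangle_\omega.\tag{A2}$$

### 2. Properties of Szegő means

Let $A$ be a bounded holomorphic matrix function and $g$ a bounded measurable real function on the circle. Then
$$AA^*\le e^g\sigma\ \text{ a.e.}\quad\Longrightarrow\quad A(0)A(0)^*\le e^{\int g}\,\mathfrak S(\sigma).\tag{A3}$$
Indeed, if $h$ is the scalar outer function with $|h|^2=e^{-g}$, then $hW^{-1}A$ is a contraction on the circle, and hence at $0$.

For nonzero $X\ge0$, the function $\log\|X^{1/2}W(z)^{\otimes n}\|_2^2$ is bounded and subharmonic. The sub-mean inequality and Jensen's inequality give, for a loop of profile $w$,
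$$\langle X\rangle_{\mathfrak S(\sigma)}\le\langle X\rangle_*^{w_*}\prod_k\langle X\rangle_{\rho_k}^{w_k}.\tag{A4}$$
Here $\langle X\rangle_*$ is the average of $\langle X\rangle_{\sigma(z)}$ over the free part, and the factor is omitted if $w_*=0$. In particular, $\operatorname{Tr}\mathfrak S(\sigma)\le1$.

For nonzero $\tau\ge0$, define on the simplex of profiles
$$\Gamma_\tau(w)=\inf\big\{D_{\max}(\tau\|\mathfrak S(\sigma)):\ \sigma\text{ has profile }w\big\}.$$
This is finite, since $\mathfrak S(\sigma)$ is positive definite with trace at most one. For $t=(t_0,\dots,t_d,t_*)$ we write $w\cdot t=\sum_kw_kt_k+w_*t_*$. Every affine function of $w$ has this form.

**Lemma 1.** $\Gamma_\tau$ is continuous and convex.

*Proof.* A loop $\sigma$ of profile $w$ can be turned into a loop $\sigma'$ of profile $w'$ by overwriting it with the states $\rho_k$ on a set of measure at most $\|w-w'\|_1$. On that set, $\sigma\le I\le\sigma'/\kappa$. By (A3), $\mathfrak S(\sigma)\le\kappa^{-\|w-w'\|_1}\mathfrak S(\sigma')$. So $\Gamma_\tau$ is Lipschitz, and it suffices to prove midpoint convexity.

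We use the standard gluing of analytic discs [19]. Let $\tau\le e^a\mathfrak S(\sigma)$ and $\tau\le e^{a'}\mathfrak S(\sigma')$, where the profiles are $w$ and $w'$. The function $A(z)=W(z)W(0)^{-1}\tau^{1/2}$ satisfies $A(0)=\tau^{1/2}$ and $AA^*\le e^a\sigma$. Define $A'$ in the same way.

For even $N$, let $h$ be the Fejér mean of degree $N-1$ of the indicator of the upper half circle, so that $0\le h\le1$. Put
$$\tilde A(z)=h(z)A(z^N)+(1-h(z))A'(z^N).$$
Since $z^N$ divides $A(z^N)-A'(z^N)$, this function extends holomorphically to the disc, with $\tilde A(0)=\tau^{1/2}$.

Let $\tilde\sigma(z)$ be $\sigma(z^N)$ on the upper half circle and $\sigma'(z^N)$ on the lower half. It has profile $(w+w')/2$. We have $\tilde A\tilde A^*\le he^a\sigma(z^N)+(1-h)e^{a'}\sigma'(z^N)$. With a constant $C$ independent of $N$, this is at most $(e^a+C(1-h))\tilde\sigma$ on the upper half and at most $(e^{a'}+Ch)\tilde\sigma$ on the lower half. Apply (A3) and let $N\to\infty$. Since $h$ converges in $L^1$ to the indicator, $\Gamma_\tau((w+w')/2)\le(a+a')/2$. ∎

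### 3. From loops to tests

We use Poletsky's theorem [20] in the following form. Let $K$ be a compact subset of an open ball in a finite-dimensional complex space. Suppose that $|P(A_0)|\le\max_K|P|$ for every holomorphic polynomial $P$. Then for each $\epsilon>0$ there is a map $f$ into the ball, holomorphic near the closed disc, with $f(0)=A_0$ and with $\operatorname{dist}(f,K)<\epsilon$ on the circle outside a set of measure less than $\epsilon$.

**Lemma 2.** If $\Gamma_\tau(w)>w\cdot t$ for every profile $w$, then there are $n$ and $X\ge0$ on $\mathcal H^{\otimes n}$ with
$$\langle X\rangle_\tau>e^{nt_k}\langle X\rangle_{\rho_k}\quad(0\le k\le d),\qquad\langle X\rangle_\tau>e^{nt_*}\|X\|.$$

*Proof.* Suppose that no such $X$ exists. Let $K$ be the union of the sets
$$K_k=\{A:AA^*\le e^{t_k}\rho_k\},\qquad K_*=\{A:\operatorname{Tr}AA^*\le e^{t_*}\},$$
and let $A_0=\tau^{1/2}$.

Consider a homogeneous polynomial $P(A)=\langle\xi,A^{\otimes n}\rangle$ with $|P|\le1$ on $K$, and set $X=\Lambda(|\xi\rangle\langle\xi|)$. By (A1) and (A2), $e^{nt_k}\langle X\rangle_{\rho_k}\le1$ and $e^{nt_*}\|X\|\le v_n$. Our assumption then gives
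$$\int|P(A_0U)|^2dU=\langle X\rangle_\tau\le v_n.$$
As $P$ varies, the functions $U\mapsto P(A_0U)$ form a translation-invariant space of dimension at most $v_n$. Its reproducing kernel is constant on the diagonal and equal to that dimension. Hence $|P(A_0)|\le v_n$.

Now let $P$ be any polynomial of degree $n$ with $|P|\le1$ on $K$. Since $K$ is invariant under phases, each homogeneous part of $P$ is also bounded by one there. So $|P(A_0)|\le(n+1)v_n$. Applying this to the powers of $P$ and taking roots gives $|P(A_0)|\le1$.

Take $f$ from Poletsky's theorem. Where $f$ is $\epsilon$-close to some $K_k$, choose the least such $k$ and put $\sigma=\rho_k$. There $ff^*\le e^{t_k+o(1)}\sigma$ as $\epsilon\to0$, because $\rho_k\ge\kappa I$. On the rest of the circle, let $\sigma$ be the normalisation of $ff^*+\epsilon I$. There $ff^*\le e^{t_*+o(1)}\sigma$, except on a set of measure less than $\epsilon$, where the factor is bounded independently of $\epsilon$.

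By (A3), the resulting profile $w$ satisfies $\Gamma_\tau(w)\le w\cdot t+o(1)$. This is impossible, because $\Gamma_\tau(w)-w\cdot t$ is continuous and positive on a compact set. ∎

## Appendix B: Proof of Result 1

Let $q>0$ denote the right-hand side of (2), and abbreviate $Q^\infty=Q^\infty_{\underline\alpha}(\vec\rho)$.

### 1. The lower bound

Fix admissible $\lambda,\sigma,\sigma'$ and a POVM $\{M_x\}$ on $n$ copies. The two free parts have total measure $2(1-\lambda)$. Let $u(x)$ be the average of $\langle M_x\rangle_{\sigma(z)}$ and $\langle M_x\rangle_{\sigma'(z)}$ over them. This is a PMF, and any PMF will do if $\lambda=1$.

The fidelity is multiplicative and does not decrease under measurement. By (A4), the arithmetic–geometric mean inequality and Hölder's inequality,
$$F(\mathfrak S(\sigma),\mathfrak S(\sigma'))^n\le\sum_x\sqrt{\langle M_x\rangle_{\mathfrak S(\sigma)}\langle M_x\rangle_{\mathfrak S(\sigma')}}\le\sum_xc(M_x)^\lambda u(x)^{1-\lambda}\le\Big(\sum_xc(M_x)\Big)^\lambda.$$
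Thus $Q^\infty\ge q$. The rest of this appendix proves the reverse inequality.

### 2. Dominated pairs have fidelity at most one

For $X\ge0$ on $n$ copies, put
$$\nu(X)=\max\{q^{-n}c(X),\|X\|\}.$$
This function is positively homogeneous and satisfies $\nu(X\otimes X')\le\nu(X)\nu(X')$.

**Lemma 3.** Let $\tau,\tau'\ge0$ satisfy $\sqrt{\langle X\rangle_\tau\langle X\rangle_{\tau'}}\le\nu(X)$ for all $n$ and all $X\ge0$. Then $F(\tau,\tau')\le1$.

*Proof.* We may assume that both operators are nonzero. By Lemma 1, the function
$$\Psi(v)=\min\big\{\tfrac12\Gamma_\tau(w)+\tfrac12\Gamma_{\tau'}(w'):w+w'=2v\big\}$$
is convex and lower semicontinuous. We claim that $\Psi(\lambda\underline\alpha)\le-\lambda\log q$ for some $\lambda\in[0,1]$.

Suppose not, and strictly separate the epigraph of $\Psi$ from the compact segment $\{(\lambda\underline\alpha,-\lambda\log q)\}$. The segment lies below the epigraph, so the separating hyperplane is the graph of an affine function. This gives $t$ with
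$$\Psi(v)>v\cdot t\ \text{ for all }v,\qquad t_*>0,\qquad\sum_k\alpha_kt_k>-\log q.$$
By the first inequality, the minima of $\Gamma_\tau(w)-w\cdot t$ and $\Gamma_{\tau'}(w)-w\cdot t$ have a positive sum. So there is a real $s$ with $\Gamma_\tau(w)>w\cdot t+s$ and $\Gamma_{\tau'}(w)>w\cdot t-s$ for all $w$.

Apply Lemma 2 to $\tau$ and $\tau'$, with all coordinates of $t$ shifted by $s$ and $-s$ respectively. By taking tensor powers, we may assume that the resulting $X$ and $X'$ act on the same, arbitrarily large, number $n$ of copies. Normalise them so that $\langle X\rangle_\tau=e^{ns}$ and $\langle X'\rangle_{\tau'}=e^{-ns}$. Then $Y=X+X'$ satisfies
$$\langle Y\rangle_\tau\langle Y\rangle_{\tau'}\ge1,\qquad c(Y)\le2e^{-n\sum_k\alpha_kt_k},\qquad\|Y\|\le2e^{-nt_*}.$$
For large $n$ we get $\nu(Y)<1$, which contradicts the hypothesis. This proves the claim.

Hence, for each $\epsilon>0$, there are loops with $w+w'=2\lambda\underline\alpha$ such that $\tau\le e^a\mathfrak S(\sigma)$, $\tau'\le e^{a'}\mathfrak S(\sigma')$ and $a+a'\le2\epsilon-2\lambda\log q$. By monotonicity of the fidelity,
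$$F(\tau,\tau')\le e^\epsilon q^{-\lambda}F(\mathfrak S(\sigma),\mathfrak S(\sigma'))\le e^\epsilon.$$
The last step uses the definition of $q$ if $\lambda>0$, and $\operatorname{Tr}\mathfrak S\le1$ if $\lambda=0$. ∎

### 3. A signed resolution of the identity

**Lemma 4.** For each $\delta>0$ and all large $n$, there are finitely many Hermitian $T_x$ and positive semidefinite $B_x$ on $\mathcal H^{\otimes n}$ with
$$\sum_xT_x=I,\qquad-B_x\le T_x\le B_x,\qquad\sum_x\nu(B_x)\le e^{\delta n}.$$

*Proof.* Let $\mathcal P_n$ be the space of polynomials on $\mathcal K\times\mathcal K$ that are homogeneous of degree $n$ in $A$ and of degree $n$ in $\bar B$. An *atom* of weight $\nu(X)$ is a polynomial
$$(A,B)\mapsto\big\langle B^{\otimes n},(X^{1/2}\otimes I)\,C\,(X^{1/2}\otimes I)A^{\otimes n}\big\rangle,$$
where $X\ge0$ and $C$ is a contraction on $\mathcal K^{\otimes n}$. Let $\|P\|_n$ be the infimum of the total weight over all finite decompositions of $P$ into atoms.

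Every $P\in\mathcal P_n$ is itself an atom, with $X$ a multiple of $I$. Also $|P(A,B)|\le\|P\|_n$ for unit vectors $A,B$. So $\|\cdot\|_n$ is a norm. It is submultiplicative, since a product of atoms is an atom with data $X\otimes X'$ and $C\otimes C'$.

The $\ell^1$-sum of the spaces $\mathcal P_n$, with $\mathcal P_0=\mathbb C$, is therefore a commutative unital Banach algebra. For $f(A,B)=\langle B,A\rangle$, Gelfand's formula gives
$$\lim_n\|f^n\|_n^{1/n}=\max_\chi|\chi(f)|,$$
where $\chi$ ranges over the characters, all of which have norm one.

Fix a character $\chi$. By multiplicativity, all $2\times2$ minors of the matrix $\chi(A_i\bar B_j)$ vanish. So this matrix equals $a_i\bar b_j$ for some $a,b\in\mathcal K$. Since $\mathcal P_1$ generates every $\mathcal P_n$, the character acts on $\mathcal P_n$ as evaluation at $(a,b)$.

Given $X\ge0$, choose a rank-one contraction $C$ for which the atom takes the value $\sqrt{\langle X\rangle_{aa^*}\langle X\rangle_{bb^*}}$ at $(a,b)$. This value is at most $\nu(X)$. By Lemma 3,
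$$|\chi(f)|=|\operatorname{Tr}b^*a|\le F(aa^*,bb^*)\le1.$$

Hence, for large $n$, the polynomial $f^n$ is a sum of atoms with data $(X_x,C_x)$ and total weight at most $e^{\delta n}$. Let $Y_x$ be the Hermitian part of $\Pi(X_x^{1/2}\otimes I)C_x(X_x^{1/2}\otimes I)\Pi$. The vectors $A^{\otimes n}$ span the symmetric subspace, so $\sum_xY_x=\Pi$. Moreover, $\pm Y_x\le\Pi(X_x\otimes I)\Pi$. By (A1), the operators $T_x=\Lambda(Y_x)$ and $B_x=\operatorname{Sym}X_x$ have the required properties. ∎

### 4. A cheap projector for every state

Fix $\eta\in(0,1)$ and put $C_0=3+1/\kappa$. The next lemma is a blowing-up argument. It smooths with a depolarising map, as in [21], but needs only subharmonicity.

**Lemma 5.** Let $\delta$ and $n$ be as in Lemma 4. For every state $\tau$ there is a projector $P_\tau$ on $\mathcal H^{\otimes n}$ with
$$c(P_\tau)\le q^ne^{C_0\eta n},\qquad\langle I-P_\tau\rangle_\tau\le e^{(\delta-\eta^2/\pi)n}.$$

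*Proof.* Since $\sum_x\langle B_x\rangle_\tau\ge1$, some nonzero $B_x$ has $\langle B_x\rangle_\tau\ge e^{-\delta n}\nu(B_x)$. Then $B=B_x/\nu(B_x)$ satisfies
$$0\le B\le I,\qquad c(B)\le q^n,\qquad\langle B\rangle_\tau\ge e^{-\delta n}.$$
For $J\subseteq\{1,\dots,n\}$, let $B_J=\operatorname{Tr}_J[(\tau^{\otimes J}\otimes I)B]\otimes I_J$. This operator also lies between $0$ and $I$. Put $Y=\sum_J\eta^{|J|}B_J$, and let $P_\tau$ be the spectral projector of $Y$ for $[e^{-3\eta n},\infty)$.

We have $P_\tau\le e^{3\eta n}Y$ and
$$\langle Y\rangle_{\rho_k}=\langle B\rangle_{\rho_k+\eta\tau}\le(1+\eta/\kappa)^n\langle B\rangle_{\rho_k}.$$
This gives the first bound.

For the second, let $e$ be the projector onto the unit vector $\tau^{1/2}\in\mathcal K$. Let $\Omega=(\tau^{1/2})^{\otimes n}$ and $v=(I-P_\tau)\Omega$, where identities on $\mathcal H'$ are suppressed. Consider the polynomial
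$$\phi(z)=\big\langle v,\big(e+z(I-e)\big)^{\otimes n}B\Omega\big\rangle=\sum_Jz^{n-|J|}(1-z)^{|J|}\langle v,B_J\Omega\rangle.$$
The first expression shows that $|\phi|\le1$ on the circle and that $\phi(0)=\langle I-P_\tau\rangle_\tau\langle B\rangle_\tau$.

On the arc $|\arg z|\le\eta$, the second expression and two applications of Cauchy–Schwarz give
$$|\phi(z)|\le\sum_J\eta^{|J|}\langle v,B_Jv\rangle^{1/2}\le(1+\eta)^{n/2}\langle v,Yv\rangle^{1/2}\le e^{-\eta n}.$$
This arc has measure $\eta/\pi$. Subharmonicity of $\log|\phi|$ gives $|\phi(0)|\le e^{-\eta^2n/\pi}$, and the second bound follows. ∎

### 5. An approximate measurement

We next construct positive operators that nearly sum to the identity and that dominate the signed resolution. Put $\ell=\lceil\eta n\rceil$.

**Lemma 6.** There is $\beta>0$, depending only on $\eta$ and $m$, with the following property. For $0<\delta\le\eta^2/(4\pi)$ and all large $n$, there are finitely many $L_y\ge0$ and Hermitian $T'_y$ on $\mathcal H^{\otimes(n+\ell)}$ such that
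$$\sum_yT'_y=I,\qquad\pm T'_y\le e^{\delta n}L_y,$$
$$\Big\|I-\sum_yL_y\Big\|\le2e^{-\beta n},\qquad\sum_yc(L_y)\le\operatorname{poly}(n)\,q^ne^{C_0\eta n}.$$

*Proof.* Let $\zeta=\eta^2/(4\pi m)$. Measure each of the $\ell$ additional copies with a fixed informationally complete POVM. Let $\hat\omega$ be a state closest to the linear-inversion estimate obtained from the empirical frequencies. By Hoeffding's inequality, there are $C,\beta_0>0$, depending only on $\zeta$ and $m$, such that for every true state $\omega$
$$\Pr\big[\|\hat\omega-\omega\|>\zeta\big]\le Ce^{-\beta_0\ell}.$$
Output $\tau=(\hat\omega+\zeta I)/(1+m\zeta)$. This defines a POVM $\{N_\tau\}$ with polynomially many outcomes.

When $\|\hat\omega-\omega\|\le\zeta$, we have $\omega\le(1+m\zeta)\tau$. Lemma 5 then gives $\langle I-P_\tau\rangle_\omega\le e^{-\eta^2n/(2\pi)}$. So the operator
$$V=\operatorname{Sym}\sum_\tau(I-P_\tau)\otimes N_\tau$$
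satisfies $\langle V\rangle_\omega\le(C+1)e^{-3\beta n}$ for all $\omega$, where $3\beta=\min\{\beta_0\eta,\eta^2/(2\pi)\}$. By (A2), $\|V\|\le e^{-2\beta n}$ for large $n$.

Set $Z=I-e^{-\delta n}\sum_xB_x$, so that $0\le Z\le I$. Let $y$ range over the labels $x$ and $\tau$, with
$$L_x=e^{-\delta n}\operatorname{Sym}(B_x\otimes I),\qquad T'_x=\operatorname{Sym}(T_x\otimes I),$$
$$L_\tau=\operatorname{Sym}(P_\tau ZP_\tau\otimes N_\tau),\qquad T'_\tau=0.$$
The first two claims follow from Lemma 4. The last follows from $\sum_xc(L_x)\le q^n$ and $c(L_\tau)\le c(P_\tau)$.

For the third claim, observe that
$$I-\sum_yL_y=\operatorname{Sym}\sum_\tau(Z-P_\tau ZP_\tau)\otimes N_\tau.$$
For a projector $P$ we have $|\langle\psi,(Z-PZP)\psi\rangle|\le2\|\psi\|\,\|(I-P)\psi\|$. Hence $\pm(Z-PZP)\le sI+s^{-1}(I-P)$ for all $s>0$. The error therefore has norm at most $s+\|V\|/s$. Take $s=e^{-\beta n}$. ∎

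### 6. An exact measurement

Fix an integer $N\geq1$, and take $\delta=\min\{\eta^2/(4\pi),\beta/(2N)\}$. This choice is possible because $\beta$ does not depend on $\delta$. Write $S=\sum_yL_y$ and $E=I-S$.

On $N+1$ blocks of $n+\ell$ copies, the telescoping identity reads
$$I=S^{\otimes(N+1)}+\sum_{j=0}^NS^{\otimes j}\otimes E\otimes I^{\otimes(N-j)}.$$
Symmetrise it over all copies, which allows us to move $E$ to the last block. In the first $N$ blocks, expand $S=\sum_yL_y$ and $I=\sum_yT'_y$. For $\mathbf y=(y_1,\dots,y_N)$ put
$$L_{\mathbf y}=\bigotimes_{i=1}^NL_{y_i},\qquad Z^{(j)}_{\mathbf y}=\bigotimes_{i\le j}L_{y_i}\otimes\bigotimes_{i>j}T'_{y_i}.$$
The Hermitian operators
$$M_{\mathbf y}=\operatorname{Sym}\Big(L_{\mathbf y}\otimes S+\sum_{j=0}^NZ^{(j)}_{\mathbf y}\otimes E\Big)$$
then sum exactly to $I$.

It remains to check that they are positive. By Lemma 6, $T'_y=L_y^{1/2}C_yL_y^{1/2}$ for some Hermitian $C_y$ with $\|C_y\|\le e^{\delta n}$. Therefore, for large $n$,
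$$\pm\sum_jZ^{(j)}_{\mathbf y}\otimes E\le2(N+1)e^{(N\delta-\beta)n}\,L_{\mathbf y}\otimes I\le\tfrac12L_{\mathbf y}\otimes I.$$
Also $\frac12I\le S\le\frac32I$ for large $n$. It follows that
$$0\le M_{\mathbf y}\le2\operatorname{Sym}(L_{\mathbf y}\otimes I).$$

So $\{M_{\mathbf y}\}$ is a POVM, and
$$(Q^\infty)^{(N+1)(n+\ell)}\le\sum_{\mathbf y}c(M_{\mathbf y})\le2\Big(\sum_yc(L_y)\Big)^N\le2\big(\operatorname{poly}(n)\,q^ne^{C_0\eta n}\big)^N.$$
Letting $n\to\infty$ gives
$$(N+1)(1+\eta)\log Q^\infty\le N(\log q+C_0\eta).$$
Finally let $N\to\infty$ and then $\eta\to0$. We obtain $Q^\infty\le q$, which completes the proof of Result 1. ∎

## Appendix C: Proofs of the remaining results

### 1. Proof of Proposition 1

Let $w$ be the stated profile. Then $w_0=0$, $w_k=-\alpha_k/\alpha_0$ for $k\ge1$, and $w_*=1/\alpha_0$.

If $\rho_0\le e^a\mathfrak S(\sigma)$ for a loop of this profile, then (A4) gives $c(M_x)\le e^{n\alpha_0a}\langle M_x\rangle_*$. Summing over $x$ yields $\log Q^\infty_{\underline\alpha}\le\alpha_0\Gamma_{\rho_0}(w)$.

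Conversely, let $a<\Gamma_{\rho_0}(w)$. By Lemma 1 there is $t$ with $w\cdot t>a$ and $\Gamma_{\rho_0}(w')>w'\cdot t$ for all $w'$. Take $X$ from Lemma 2, normalised so that $\|X\|=1$. The weighted geometric mean of the inequalities in that lemma gives $c(X)>e^{n\alpha_0a}$. The measurement $\{X,I-X\}$ then shows that $\log Q^\infty_{\underline\alpha}\ge\alpha_0a$. ∎

### 2. Proof of Result 2

For a label sequence $\mathbf g$, let $Q(\mathbf g)$ be the infimum of $\sum_x\prod_k\operatorname{Tr}\big[M_x\bigotimes_i\rho_{k|g_i}\big]^{\alpha_k}$ over POVMs. Applying (1) for each $\mathbf g$ gives
$$\sup\log w^{\rm ICE}=\frac{\alpha_0}{\alpha_0-1}\log V_n,\qquad V_n=\sum_{\mathbf g}p^{\otimes n}(\mathbf g)\,Q(\mathbf g)^{1/\alpha_0}.$$

For block-diagonal states, reading the labels first refines the statistics of any measurement, so it is optimal. The quantity $Q_n$ of the tuple in Result 2 is therefore
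$$Q_n(u)=\sum_{\mathbf g}p^{\otimes n}(\mathbf g)^{\alpha_0}\,u^{\otimes n}(\mathbf g)^{1-\alpha_0}\,Q(\mathbf g).$$
By Hölder's inequality, $Q_n(u)\le V_n^{\alpha_0}$. Equality holds if $u^{\otimes n}$ is replaced by the permutation-invariant PMF $v=p^{\otimes n}Q^{1/\alpha_0}/V_n$.

Given $\epsilon>0$, choose a finite set $\mathcal U$ of full-support PMFs such that every PMF on $\mathcal G$ is at most $e^\epsilon u$ for some $u\in\mathcal U$. The standard bound on the size of a type class gives $v\le(n+1)^{|\mathcal G|}e^{\epsilon n}\max_{u\in\mathcal U}u^{\otimes n}$. Hence
$$V_n^{\alpha_0}\le(n+1)^{|\mathcal G|}e^{\epsilon n}\sum_{u\in\mathcal U}Q_n(u).$$
Thus $V_n^{\alpha_0/n}\to\sup_u\lim_nQ_n(u)^{1/n}$. Since $\alpha_0<1$, this is the claim. ∎

### 3. Proof of Result 3

We use geometric means as in [10], together with their failure to associate [22]. Let $\rho_1$ and $\rho_2$ have Bloch vectors $\frac45\hat z$ and $\frac45\hat x$, and let $\rho_3=I/2$. Put $(\gamma_1,\gamma_2,\gamma_3)=(\frac14,\frac14,\frac12)$ and, with $\#$ the Kubo–Ando geometric mean,
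$$\Theta_+=(\rho_1\#\rho_2)\#\rho_3,\qquad\Theta_-=(\rho_1\#\rho_3)\#(\rho_2\#\rho_3).$$
This mean commutes with tensor powers and obeys $\operatorname{Tr}X(A\#B)\le\sqrt{\operatorname{Tr}XA\,\operatorname{Tr}XB}$ for $X\geq0$. So $\langle X\rangle_{\Theta_\pm}\le\prod_{k\geq1}\langle X\rangle_{\rho_k}^{\gamma_k}$. Both means have determinant $\theta=\prod_{k\geq1}(\det\rho_k)^{\gamma_k}$.

For $2\times2$ matrices of equal determinant, $A\#B$ is proportional to $A+B$. Using this, the normalisations of $\Theta_+^2$ and $\Theta_-^2$ have Bloch vectors of lengths $4/(5\sqrt2)$ and $8/(9\sqrt2)$ respectively. So $\Delta=\log\Theta_+-\log\Theta_-$ is traceless and nonzero. Put $\rho^\pm=I/2\pm\epsilon\Delta$.

*Separate games.* By Jensen's inequality, every measurement on $n$ copies satisfies
$$\frac{\log\sum_xc(M_x)}{a-1}\le\sum_x\langle M_x\rangle_{\rho^\pm}\log\frac{\langle M_x\rangle_{\rho^\pm}}{\langle M_x\rangle_{\Theta_\pm}}\le nD(\rho^\pm\|\Theta_\pm).$$
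Here $D$ is the Umegaki relative entropy, and the last step is its data processing inequality. The right-hand side of Result 3 is therefore at most
$$\sum_\pm D(\rho^\pm\|\Theta_\pm)=-\log(4\theta)-\epsilon\operatorname{Tr}\Delta^2+O(\epsilon^2).$$
Fix $\epsilon>0$ small enough that $\rho^\pm>0$ and that this bound is strictly below $-\log(4\theta)$.

*The joint game.* On $n$ copies of the pair, test whether the total spin of the $2n$ qubits is at most $n^{2/3}$. Under $(\rho^+\otimes\rho^-)^{\otimes n}$ the Bloch vectors cancel, so the squared spin has expectation $O(n)$. The test thus accepts with probability $1-o(1)$.

On the spin-$j$ subspace, $\rho_k^{\otimes2n}$ is bounded by $(\det\rho_k)^n\kappa^{-j}$. Under $\rho_k^{\otimes2n}$ the test therefore accepts with probability at most $(4\det\rho_k)^ne^{o(n)}$.

Let $p^{(0)},\dots,p^{(3)}$ be the four outcome distributions. Then
$$\sum_{k=1}^3\gamma_kD\big(p^{(0)}\|p^{(k)}\big)\ge-n\log(4\theta)-o(n).$$
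Fix $n$ so large that the left-hand side, divided by $n$, exceeds the bound for the separate games. As $a\to1$, the classical multivariate Rényi divergence of these four distributions converges to that left-hand side. Divided by $n$, it is a lower bound on $D^\infty_{\underline\alpha}$ for the joint game. ∎
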